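\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\UW}{UW}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Macroscopic Scalar Curvature and Sums of Small Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Isley's theorem that a complete $n$-manifold whose balls have small volume, and whose small cycles of dimensions $1,\dots,n-2$ bound nearby, has $1$-width controlled by its first Betti number. The main step shows that every null-homologous $(n-1)$-cycle is a sum of nearby cycles of bounded diameter. We use neither the filling radius inequality nor cubical pseudomanifolds, and the only analytic input is the coarea inequality. Isley's explicit constants are recovered under weaker hypotheses.
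\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Positive scalar curvature means that very small balls have less volume than Euclidean ones. Gromov \cite{gromov88} conjectured that a uniform positive lower bound on it makes an $n$-manifold look at most $(n-2)$-dimensional at large scales; a proof has recently been announced in \cite{openai}. Large-scale dimension is measured here by the \emph{Urysohn $q$-width} $\UW_q(M)$, the infimum of all $w$ for which some continuous map from $M$ to a $q$-dimensional simplicial complex has fibers of diameter at most $w$. The least $q$ with $\UW_q(M)<\infty$ is the \emph{macroscopic dimension} of $M$.

In the macroscopic form of the problem, the curvature bound gives way to a \emph{volume condition} at a single scale:
\begin{itemize}
\item[(VC)] The volume of each $r_0$-ball in $M$ is below $v_0$.
\end{itemize}
Guth \cite{guth} showed that this gives $\UW_{n-1}(M)\le r_0$ once $v_0/r_0^n$ is small, and Papasoglu \cite{papasoglu} found a short proof. Lower widths cannot be bounded by volume alone, so one adds \emph{filling conditions}. The coefficient ring $G$ will always be $\mathbb{Z}$ for orientable $M$ and $\mathbb{Z}_2$ otherwise, and $b$ will be the rank of $H_1(M;G)$ over $G$.
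\begin{itemize}
\item[(FC$'$)] For $1\le k\le n-2$ and $x\in M$, each $k$-cycle in $B(x,r_k)$ bounds in $B(x,t_k)$.
\end{itemize}
Alpert, Balitskiy, and Guth \cite{abg} introduced this pair of conditions for $n=3$, where they obtained $\UW_1(M)\le 12(b+1)t_1$. Isley treated all dimensions.

\begin{thm}[Isley 2026, {\cite[Theorem 3]{isley}}]\label{isley-thm}
Given $n\ge3$ and numbers $0<r_k<t_k$, $1\le k\le n-2$, with $r_k>2t_{k-1}$ (where $t_0=0$), one can choose $r_0,v_0>0$ so that (VC) and (FC$'$) force $\UW_1(M)\le 24(b+1)t_{n-2}$ for every complete $n$-manifold $M$.
\end{thm}

Isley's proof slices $M$ twice to find an $(n-2)$-submanifold of small volume, and fills it in $L^\infty$ by the filling radius inequality of Gromov and Nabutovsky \cite{gromov83,nabutovsky}. A cubical structure on the filling yields an auxiliary pseudomanifold with a degree-one map to the submanifold. The submanifold is then filled in $M$ by an induction over flags of cubes.

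\subsection{Main Result}
We prove Theorem \ref{isley-thm} in the following form.

\begin{thm}[Main Theorem]\label{main-thm}
Let $n\ge 3$ and $t_0=0$, and let $t_{k-1}<r_k<t_k$ for $1\le k\le n-2$. Write $t=t_{n-2}$ and $\Delta=\min_k(r_k-t_{k-1})$, and take
\begin{equation}\label{constants}
r_0=3t,\qquad 0<v_0<t^2\left(\frac{\Delta}{2(n-2)}\right)^{n-2}.
\end{equation}
Every complete $n$-manifold $M$ satisfying (VC) and (FC$'$) with these parameters has
$$\UW_1(M)\le 24(b+1)t.$$
Thus $M$ has macroscopic dimension at most $1$ whenever $b<\infty$.
\end{thm}

This also covers the explicit parameters given in \cite{isley}, which are $r_0=10t$ and
$$v_0<2t^2\left(\frac{\min_k(r_k-2t_{k-1})}{2^{n-2}(n-1)(n-2)}\right)^{n-2}.$$
Indeed $3t<10t$, and any such $v_0$ satisfies \eqref{constants} because $2^{n-2}(n-1)\ge4$.

Our proof passes through a statement in codimension one: \emph{every $(n-1)$-dimensional boundary is a sum of small cycles lying near it.} Section \ref{width-sec} deduces the width bound by applying this to one metric sphere. Section \ref{cover-sec} uses (VC) to cover compact sets by small open sets in $n$ colours. Section \ref{split-sec} cuts a boundary along such a cover and uses (FC$'$) to cap off the pieces. No codimension-two submanifold has to be found or filled, and all chains stay in $M$.

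Several ingredients are borrowed. The loops in Section \ref{width-sec} are those of Balitskiy and Berdnikov \cite{bb}, and the idea of detecting them with a small $(n-1)$-cycle comes from \cite{abg} and from Chodosh, Li, and Liokumovich \cite{cll}. Section \ref{cover-sec} is Papasoglu's separating-set argument \cite{papasoglu}, run with volume as in Nabutovsky \cite{nabutovsky} and Alpert \cite{alpert}. That argument also underlies the filling radius estimate which \cite{isley} quotes from \cite{nabutovsky}; here it is given in full. Section \ref{split-sec} is a Mayer--Vietoris induction on colours, a pattern familiar from asymptotic dimension (compare \cite{yu}). As in \cite{gromov83} and \cite[Section 4]{isley}, it fills cycles one dimension at a time. What this paper adds is the reduction to splitting boundaries, and the proof of that splitting by linear capping operators, for which the required cancellations are automatic.

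\subsection*{Conventions}
Manifolds are connected, Riemannian, and without boundary. We write $B(x,r)$ for an open ball, $S(x,r)$ for a metric sphere, and $N_r(A)=\{x: d(x,A)\le r\}$, with $N_r(\emptyset)=\emptyset$. Chains are finite singular chains over $G$. The support $|c|$ of a chain is the union of the images of its simplices, and the diameter of $c$ is that of $|c|$.

\section{Bounding Width by Splitting Boundaries}\label{width-sec}

We use the intersection number $z\cdot\alpha\in G$ of an $(n-1)$-cycle $z$ with a $1$-chain $\alpha$ whose boundary misses $|z|$. It is bilinear, is unchanged by subdivision, and vanishes when the supports are disjoint. If $\alpha$ is a cycle, it depends on $\alpha$ only through $[\alpha]\in H_1(M;G)$.

\begin{prop}\label{width-prop}
Let $\rho,w>0$, and let $M$ be a complete $n$-manifold satisfying the \emph{splitting condition}
\begin{itemize}
\item[(SC)] Each null-homologous $(n-1)$-cycle $y$ becomes, after repeated barycentric subdivision, a finite sum of cycles of diameter at most $w$ lying in $N_\rho(|y|)$.
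\end{itemize}
Then $\UW_1(M)\le(b+1)(w+4\rho)$.
\end{prop}

\begin{proof}
We may assume $b<\infty$. Fix $p\in M$ and $\eps>0$, and put $f=d(p,\cdot)$ and $D=w+4\rho+4\eps$. The components of the shells $\{\ell<f<\ell+\eps\}$, $\ell\in\frac{\eps}{2}\mathbb{Z}$, form an open cover of multiplicity at most two. A subordinate partition of unity maps $M$ to the nerve, which is a graph, and each fiber lies in one member of the cover. As $\eps$ is arbitrary, it is enough to show that each component $A$ of each shell $\{\ell<f<\ell+\eps\}$ has diameter at most $(b+1)D$.

Suppose $\diam A>(b+1)D$. Since $\diam A\le 2(\ell+\eps)$, we have $\ell>2\rho+\eps$. By connectedness there are $x_0,\dots,x_{b+1}\in A$ with $d(x_0,x_i)=iD$, and these are pairwise at least $D$ apart. Take minimizing geodesics $\eta_i$ from $p$ to $x_i$ and paths $\gamma_i$ in $A$ from $x_i$ to $x_0$. We will show that the $b+1$ cycles
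$$\lambda_i=\eta_i+\gamma_i-\eta_0,\qquad 1\le i\le b+1,$$
are independent in $H_1(M;G)$, which is impossible.

Triangulate $M$ by simplices of diameter less than $\eps$. Let $c$ be the sum of the $n$-simplices meeting the compact ball $\{f\le\ell-\rho-\eps\}$, coherently oriented if $G=\mathbb{Z}$, and let $y=\partial c$. Faces which meet this ball cancel, so
$$|y|\subset\{\ell-\rho-\eps<f<\ell-\rho\}.$$
Each $\eta_i$ runs from the interior of $|c|$ to its complement, so $y\cdot\eta_i=\pm1$. Split $y$ by (SC). For each $i$, some summand $z_i$ has $z_i\cdot\eta_i\neq0$. These numbers are defined because all summands lie in $\{\ell-2\rho-\eps<f<\ell\}$, a set which misses both $p$ and $A$.

If $u$ lies on both $z_i$ and $\eta_j$, then $d(u,x_j)=f(x_j)-f(u)<2\rho+2\eps$. The cycle $z_i$ meets $\eta_i$. If it also met $\eta_j$ for some $j\ne i$, we would get
$$d(x_i,x_j)<w+2(2\rho+2\eps)=D.$$
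So $z_i$ misses the other geodesics, and it misses every $\gamma_j\subset A$. The matrix $(z_i\cdot\lambda_j)_{1\le i,j\le b+1}$ is therefore diagonal with nonzero diagonal entries, and the classes $[\lambda_j]$ are independent.
\end{proof}

\section{Covering Sets of Small Volume}\label{cover-sec}

Fix radii $0<R_0<R_1<\dots<R_n$, to be specified at the end of the paper, and put
$$V_0=1,\qquad V_k=(R_k-R_{k-1})V_{k-1}.$$

\begin{definition}
A \emph{$k$-coloured cover} of $X\subset M$ consists of finite families $\UU_1,\dots,\UU_k$ of open subsets of $M$ which together cover $X$, such that the members of $\UU_j$ are pairwise disjoint and each lies in a ball of radius $R_j$.
\end{definition}

Let $\HH^k$ be Hausdorff measure, so that $\HH^n$ is volume and $\HH^0$ counts points. Call a compact set $X\subset M$ \emph{$k$-rectifiable} if $\HH^k(X)<\infty$ and $\HH^k$-almost all of $X$ is covered by countably many Lipschitz images of subsets of $\mathbb{R}^k$. This property passes to compact subsets and finite unions, and every compact subset of $M$ is $n$-rectifiable. We need the coarea inequality \cite[3.2.22]{federer}: if $X$ is $k$-rectifiable, $k\ge1$, and $x\in M$, then $X\cap S(x,s)$ is $(k-1)$-rectifiable for almost every $s$, and
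\begin{equation}\label{coarea}
\int_0^R\HH^{k-1}(X\cap S(x,s))\,ds\le\HH^k(X\cap B(x,R)).
\end{equation}

\begin{lem}[Covering Lemma, after Papasoglu]\label{cover-lem}
Let $0\le k\le n$. A compact $k$-rectifiable set $X\subset M$ has a $k$-coloured cover provided that
$$v:=\sup_{x\in M}\HH^k(X\cap B(x,R_k))<V_k.$$
\end{lem}

\begin{proof}
We induct on $k$. For $k=0$ the hypothesis says that $X$ is empty.

Let $k\ge1$. Call a compact $(k-1)$-rectifiable set $Y\subset X$ \emph{separating} if $X\setminus Y$ is a finite disjoint union of relatively open \emph{pieces}, each inside an open ball of radius $R_k$. Such sets exist: cover $X$ by finitely many balls of generic radii less than $R_k$, and intersect $X$ with the union of the corresponding spheres. Put $a=v/(R_k-R_{k-1})$, choose $\theta>0$ with $a+\theta<V_{k-1}$, and take a separating set $Y$ whose $\HH^{k-1}$-measure is within $\theta$ of the infimum.

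Let $x\in M$. By \eqref{coarea}, there is $s\in(R_{k-1},R_k)$ such that $X\cap S(x,s)$ is $(k-1)$-rectifiable with measure at most $a$. The set
$$Y'=(Y\setminus B(x,s))\cup(X\cap S(x,s))$$
is again separating. Its pieces are $X\cap B(x,s)$ and the intersections of the old pieces with $\{d(x,\cdot)>s\}$. Thus $\HH^{k-1}(Y)\le\HH^{k-1}(Y')+\theta$, which gives
$$\HH^{k-1}(Y\cap B(x,R_{k-1}))\le\HH^{k-1}(Y\cap B(x,s))\le a+\theta<V_{k-1}.$$

By induction, $Y$ has a $(k-1)$-coloured cover. The part $K$ of $X$ which it leaves uncovered is compact and misses $Y$. The pieces partition $K$ into finitely many relatively open sets, which are therefore compact. Each lies in an open ball of radius $R_k$, so we can take $\UU_k$ to consist of disjoint open neighbourhoods of them inside these balls.
\end{proof}

\section{Splitting Boundaries}\label{split-sec}

Put $\rho_0=0$ and $\rho_k=t_{k-1}+2R_k$ for $1\le k\le n-1$.

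\begin{prop}\label{split-prop}
Assume that $\rho_k<r_k$ for $1\le k\le n-2$. If $M$ satisfies (FC$'$) and each of its compact subsets has an $n$-coloured cover, then (SC) holds with $\rho=\rho_{n-1}$ and $w=2R_n+2\rho_{n-1}$.
\end{prop}

\begin{proof}
Let $c_0$ be an $n$-chain whose boundary is to be split. Fix an $n$-coloured cover $\UU_1,\dots,\UU_n$ of $|c_0|$, and fix $\eps>0$ with $\rho_k+\eps<r_k$ for $1\le k\le n-2$. Let $\CC^{(k)}$ be the chain complex spanned by the singular simplices which have diameter less than $\eps$ and lie in a member of $\UU_1\cup\dots\cup\UU_k$. Define a module of $(k-1)$-cycles by
$$\BB^{(k)}=\{\partial c: c\text{ is a $k$-chain in }\CC^{(k)}\}.$$
Both $\CC^{(0)}$ and $\BB^{(0)}$ are zero. Barycentric subdivision commutes with $\partial$ and does not enlarge supports, so we may assume $c_0\in\CC^{(n)}$.

We will construct, for $0\le k\le n-1$, $G$-linear maps $F_k:\BB^{(k)}\to C_k(M;G)$ with
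\begin{equation}\label{cap}
\partial F_ky=y,\qquad |F_ky|\subset N_{\rho_k}(|y|).
\end{equation}
Start with $F_0=0$, and suppose $F_{k-1}$ is given, where $1\le k\le n$. Steps 1 and 2 split the elements of $\BB^{(k)}$. For $k<n$, Step 3 then defines $F_k$.

\smallskip
\emph{Step 1: Cutting.} List the distinct members of the cover as $U_1,\dots,U_m$, beginning with those of $\UU_1$, then those of $\UU_2$, and so on. Label each simplex of $\CC^{(n)}$ by the least $i$ such that $U_i$ contains it, and let $\pi_i$ be the projection onto the span of the simplices labelled $i$. Then $\sum_i\pi_i$ is the identity. We claim that for any $k$-chain $c\in\CC^{(k)}$,
\begin{equation}\label{commutator}
e_i:=\partial\pi_ic-\pi_i\partial c\quad\text{belongs to $\CC^{(k-1)}$ and is supported in $U_i$.}
\end{equation}
It is enough to check this when $c$ is one simplex. A face $\sigma$ contributes to $e_i$ only if exactly one of $c$ and $\sigma$ is labelled $i$. In that case $\sigma$ lies in two distinct members of $\UU_1\cup\dots\cup\UU_k$, one of which is $U_i$. These two sets intersect, so they cannot both belong to $\UU_k$. Hence $\sigma\in\CC^{(k-1)}$, proving \eqref{commutator}.

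\smallskip
\emph{Step 2: Capping.} Let $y=\partial c\in\BB^{(k)}$, with $c\in\CC^{(k)}$. By \eqref{commutator}, $\partial\pi_iy=-\partial e_i$ lies in $\BB^{(k-1)}$. We can therefore form the $(k-1)$-cycles
$$z_i(y)=\pi_iy-F_{k-1}(\partial\pi_iy),$$
which depend linearly on $y$. Linearity of $F_{k-1}$ and \eqref{cap} give
\begin{equation}\label{split}
\sum_iz_i(y)=y-F_{k-1}(\partial y)=y,\qquad |z_i(y)|\subset N_{\rho_{k-1}}(U_i\cap|y|).
\end{equation}
For $k=n$ and $y=\partial c_0$ this is the splitting we want, since $\diam U_i\le2R_n$.

\smallskip
\emph{Step 3: Filling.} Let $k\le n-1$ and $W_i=N_{t_{k-1}}(U_i)$. We first check that $z_i(y)$ bounds in $W_i$. By \eqref{commutator},
$$z_i(y)=\partial\pi_ic-(e_i-F_{k-1}\partial e_i),$$
and $\pi_ic$ is a chain in $U_i$. If $k=1$, then $e_i=0$. If $k\ge2$, the term in parentheses is a linear combination of the $(k-1)$-cycles $\sigma-F_{k-1}\partial\sigma$, where $\sigma$ runs over the simplices of $e_i$. For a point $x\in|\sigma|\subset U_i$, such a cycle lies in $B(x,\rho_{k-1}+\eps)\subset B(x,r_{k-1})$. By (FC$'$) it bounds in $B(x,t_{k-1})\subset W_i$, as needed.

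The $(k-1)$-cycles which bound in $W_i$ form a submodule of a free module over $\mathbb{Z}$ or $\mathbb{Z}_2$, so they have a basis. Choosing a filling in $W_i$ for each basis element gives a linear map $L_i$ from these cycles to $C_k(W_i;G)$ with $\partial L_i=\mathrm{id}$. Set
$$F_ky=\sum_iL_iz_i(y).$$
This is linear, and $\partial F_ky=y$ by \eqref{split}. The $i$-th term vanishes unless $\pi_iy\ne0$. In that case $U_i$ meets $|y|$ and belongs to $\UU_1\cup\dots\cup\UU_k$, so $\diam U_i\le2R_k$ and $W_i\subset N_{\rho_k}(|y|)$. This verifies \eqref{cap} and closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By \eqref{constants}, there is $\delta>0$ with $(n-2)\delta<\Delta/2$ and $v_0<t^2\delta^{n-2}$. Let $0<R_0<\dots<R_{n-2}<\Delta/2$ be an arithmetic progression with step $\delta$, and put $R_{n-1}=t$ and $R_n=3t=r_0$. Since $\Delta\le r_{n-2}<t$, we have
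$$V_n>\delta^{n-2}\cdot\frac t2\cdot2t>v_0.$$
So (VC) and Lemma \ref{cover-lem} give every compact subset of $M$ an $n$-coloured cover. Also $\rho_k<t_{k-1}+\Delta\le r_k$ for $1\le k\le n-2$. Proposition \ref{split-prop} now yields (SC) with $\rho=3t$ and $w=12t$, and Proposition \ref{width-prop} gives $\UW_1(M)\le24(b+1)t$.
\end{proof}

\begin{rem}
For any radii with $R_{n-2}<\Delta/2$, the same proof applies to $r_0=R_n$ and $v_0<V_n$, and gives
$$\UW_1(M)\le(b+1)(6t+12R_{n-1}+2R_n).$$
Taking all the radii small, we may replace $24$ in Theorem \ref{isley-thm} by any number greater than $6$.
\end{rem}

\end{document}
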